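# THE EULER SCHEME FOR LÉVY DRIVEN STOCHASTIC DIFFERENTIAL EQUATIONS: SHARP RATES FOR THE LAW OF THE PATH

Claude

*Autonomous unpublished manuscript*

When a stochastic differential equation is driven by a Lévy process whose small jumps resemble those of a stable process of index $\alpha\in(1,2)$, the error of the Euler scheme with $n$ steps is known to be of order $(\log n/n)^{1/\alpha}$. We show that the *law* of the discretized path is approximated much better. If the Lévy density is regular, the Wasserstein distance for the supremum norm is $O(1/n)$, in every dimension and with no logarithm, and this order is attained.

The rate is governed by the smoothness of the Lévy measure, which plays no role for the usual error. Smoothness $s$ gives the exponent $\min(1,(1+s)/\alpha)$. Conversely, an exponent $(1+s)/\alpha<1$ which is valid for all coefficients forces smoothness $s$. For example, the exponent is $1$ for the rotation invariant stable process, and it is at most $1/\alpha$, for a suitable coefficient, when the coordinates are independent stable processes.

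**1. Introduction.** Let $Y$ be an integrable and centered $\mathbb R^d$-valued Lévy process without Gaussian part, let $F$ be its Lévy measure, and let $X$ solve

$$X_t=x_0+\int_0^t f(X_{u-})\,\big(dY_u+b(X_u)\,du\big).\tag{1.1}$$

A nonzero mean of $Y$ can be put into $b$. The Euler scheme is given by $X^n_0=x_0$ and

$$X^n_{j/n}=X^n_{(j-1)/n}+f(X^n_{(j-1)/n})\Big(Y_{j/n}-Y_{(j-1)/n}+\tfrac1n b(X^n_{(j-1)/n})\Big).\tag{1.2}$$

For smooth functions of the terminal value the bias is $O(1/n)$; see Protter and Talay (1997), and Konakov and Menozzi (2011) for densities. Jacod (2004) addressed the approximation of the law of a functional of the whole path, by studying $X^n-X$ at the grid times. Suppose that $d=1$ and that $F$ behaves near $0$ like a stable Lévy measure of index $\alpha$. He proved that this error is at most of order $(\log n)^2/n$ when $\alpha\le1$, but of exact order $(\log n/n)^{1/\alpha}$ when $1<\alpha<2$. Moment estimates are in Mikulevičius and Xu (2018).

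The difference $X^n-X$ describes one particular coupling. The quantity which matters for laws is

$$W_n=\sup_\Phi\big|E\Phi\big((X^n_{j/n})_{0\le j\le n}\big)-E\Phi\big((X_{j/n})_{0\le j\le n}\big)\big|,\tag{1.3}$$

where $\Phi$ ranges over the functions which are $1$-Lipschitz for the norm $\max_j|x_j|$. By duality, $W_n$ is the minimum of $E\max_j|X^n_{j/n}-X_{j/n}|$ over all couplings. We write $W(\cdot,\cdot)$ for this distance between any two random finite sequences.

For scalar diffusions, Alfonsi, Jourdain and Kohatsu-Higa (2014) showed that the pathwise Wasserstein distance is $O(n^{-2/3+\varepsilon})$. Clément and Gloter (2017) obtained $\log n/n$ for a linear diffusion coefficient, and Davie (2014) obtained order one for a scheme of Milstein type. For scalar locally stable equations with $\alpha>1$, Clément (2023) bounded the total variation distance between the two discretized paths by $Cn^{1/2-1/\alpha}$. We know of no earlier bound on $W_n$ with an exponent larger than $1/\alpha$ for multiplicative noise of this kind.

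From now on $\alpha\in(1,2)$ is fixed. The letters $C$ and $c$ denote positive constants, which may vary and never depend on $n$ or on the step. We use the following assumptions.

HYPOTHESIS (C). *The functions $f:\mathbb R^d\to\mathbb R^{d\times d}$ and $b:\mathbb R^d\to\mathbb R^d$ are bounded, with bounded derivatives of all orders. If $d\ge2$, the matrix $f(x)$ is invertible and $f(x)^{-1}$ is bounded.*

HYPOTHESIS (H1). *We have $F(|y|>r)\le Cr^{-\alpha}$ for $r\le1$, and $\int(1-\cos \xi\cdot y)F(dy)\ge c|\xi|^\alpha$ for $|\xi|\ge1$.*

HYPOTHESIS (H2-$s$), where $0\le s\le1$. *We have $F(dy)=k(y)\,dy+F'(dy)$, where $F'$ is a finite measure with compact support in $\mathbb R^d\setminus\{0\}$, and:*

(a) $0\le k(y)\le C|y|^{-d-\alpha}$ *for all $y$, and $k(y)\ge c|y|^{-d-\alpha}$ near $0$;*

(b) $|k(y+u)-k(y)|\le C|u|^s|y|^{-d-\alpha-s}$ *for $|u|\le|y|/2$;*

(c) $\|F'(\cdot+u)-F'\|_{TV}\le C|u|^s$ *for all $u$.*

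When $s=0$, conditions (b) and (c) are automatic. Hypothesis (H2-$s$) implies (H2-$s'$) for $s'<s$, and it implies (H1). We distinguish three cases and define a function $\eta$ on $(0,1]$ accordingly.

*Case* 1. If $s>\alpha-1$, then $\eta(h)=h$.

*Case* 2. If $s=\alpha-1$, then $\eta(h)=h\log(2/h)$.

*Case* 3. If $s<\alpha-1$, then $\eta(h)=h^{(1+s)/\alpha}$.

THEOREM 1.1. *Under Hypotheses* (C) *and* (H2-$s$) *we have $W_n\le C\eta(1/n)$, with $C$ independent of $x_0$.*

Thus, in Case 1, the scheme has weak order one uniformly over all Lipschitz functionals of the discretized path. The next two results show that the exponents are sharp.

THEOREM 1.2. *Assume* (C) *and* (H2-$0$). *If $f=\varphi I$ for a scalar function $\varphi$ with $\inf\varphi>0$ and $\nabla\varphi(x_0)\ne0$, then $\liminf_n nW_n>0$.*

THEOREM 1.3. *Assume* (H1) *and let $r>0$. There is a smooth function $\varphi\ge1$, constant outside a compact set, such that the following holds when $f=\varphi I$, $b=0$ and $x_0=0$.*

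(a) *If $W_n=O(n^{-(1+s)/\alpha})$ for some $s\in(0,\alpha-1]$, then for each $\chi_1\in C_c^\infty(\{|y|>r\})$ the measure $\nu=\chi_1F$ satisfies $\|\nu(\cdot+u)-\nu\|_{TV}\le C|u|^s$.*

(b) *If the restriction of $F$ to $\{|y|>r\}$ charges an affine hyperplane (a point, when $d=1$), then $\liminf_n n^{1/\alpha}W_n>0$.*

COROLLARY 1.4. *Assume* (H2-$0$), *and that $k$ satisfies* (b) *with $s=1$. For $0<s<\alpha-1$, the bound $W_n=O(n^{-(1+s)/\alpha})$ holds for all equations satisfying* (C) *if and only if $F'$ satisfies* (c). *If $s^*$ is the supremum of the $s\in[0,1]$ for which* (c) *holds, the supremum of the exponents which are valid for all these equations is*

$$\min\Big(1,\frac{1+s^*}{\alpha}\Big).$$

REMARK 1.1. Case 1 contains the real stable processes with jumps of both signs, the rotation invariant stable processes, and their exponentially tempered or truncated versions. A vector of $d\ge2$ independent stable processes falls under Theorem 1.3(b). So does a real stable process to whose Lévy measure a single atom has been added.

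REMARK 1.2. No ellipticity is needed in Theorem 1.1 when $d=1$. Boundedness can also be dropped, if one only asks for a bound in probability. Let $f$ and $b$ be smooth, with $f$ everywhere invertible if $d\ge2$, and suppose that $X$ does not explode. Then for each $\varepsilon>0$ there are a constant $K$ and couplings such that

$$P\Big(\max_j|X^n_{j/n}-X_{j/n}|>K\eta(1/n)\Big)\le\varepsilon\qquad\text{for all }n.$$

Indeed, take $R$ with $P(\sup_{t\le1}|X_t|>R)\le\varepsilon/2$. Compose $f$ and $b$ with a smooth compactly supported map which is the identity on the ball of radius $R+1$. Theorem 1.1 and Markov's inequality apply to the modified equation, whose solution and scheme agree with the original ones until they leave this ball.

REMARK 1.3. As in Jacod (2004), the paths are compared at the grid times. A functional such as $\sup_{t\le1}X_t$ has in addition a sampling error, which is present even if $(X_{j/n})$ is simulated exactly. We do not know whether the logarithm in Case 2 is needed, and (H2-$s$) excludes processes with one-sided jumps.

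To prove Theorem 1.1 we interpolate between the schemes with $n$ and $2n$ steps. The derivative of the one-step law is, up to a small remainder, a sum over dyadic spatial scales of third derivatives. Each of these is treated by integrating by parts over longer and longer time windows. The main point is that the difference between the formulas for two consecutive windows involves only the derivatives of $\Phi$ inside the larger window.

The use of dyadic windows is inspired by Komlós, Major and Tusnády (1975); Chatterjee (2012) gave an approach to their theorem by Stein's method. For a single window our formula is of the type of Bismut (1984) and Elworthy and Li (1994). It acts on a smooth component split off from the noise, as in Bally and Rey (2016).

Section 2 collects three elementary tools, and Section 3 contains the estimates for one step. The key lemma is proved in Section 4, and the theorems in Section 5.

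**2. General tools.** Throughout, $\chi$ is a smooth function on $\mathbb R^d$ with values in $[0,1]$, equal to $1$ on $\{|y|\le1\}$ and to $0$ on $\{|y|\ge2\}$. We let $\rho$ be the probability density proportional to $\exp(-1/(1-|y|^2))1_{\{|y|<1\}}$. We put $\rho_z=z^{-d}\rho(\cdot/z)$, and use the same notation for dilations of other functions. Finally, $Q_z=[-z,z]^d$.

LEMMA 2.1. *Let $p\ge2$ and $Nh\le1$. Let $P_j=P_{j-1}+\Delta_j+\Delta_j'$ and $T_j\ge0$ be adapted sequences, $j\le N$, such that*

$$|E(\Delta_j|\mathcal F_{j-1})|\le Ch(|P_{j-1}|+T_{j-1}),\qquad E(|\Delta_j|^m|\mathcal F_{j-1})\le Ch(|P_{j-1}|+T_{j-1})^m$$

*for $m=2$ and $m=p$. Then*

$$\big\|\max_j|P_j|\big\|_p\le C_p\Big(\|P_0\|_p+\|\max_jT_j\|_p+\big\|\textstyle\sum_j|\Delta'_j|\big\|_p\Big).$$

PROOF. The Burkholder–Rosenthal and Jensen inequalities bound $E\max_{i\le j}|\Delta_1+\dots+\Delta_i|^p$ by $C_ph\sum_{i<j}E(|P_i|+T_i)^p$. Apply Gronwall's lemma. □

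LEMMA 2.2. *Let $M$ be a centered Lévy process without Gaussian part, with jumps bounded by $r$ and $E|M_1|^2\le v$. Then*

$$P\Big(\sup_{t\le h}|M_t|>Kr\Big)\le 6d\,(hv/r^2)^{K/(2\sqrt d)}.$$

PROOF. We may assume $hv<r^2$. The exponential maximal inequality, applied to each coordinate, gives the bound $2d\exp(-uKr/\sqrt d+hvu^2e^{ur})$ for $u>0$. Take $2ur=\log(r^2/(hv))$, so that $hvu^2e^{ur}\le1$. □

LEMMA 2.3. *Let $g$ be a bounded function which vanishes outside $Q_z$ and is orthogonal to the affine functions. There are functions $K_i$ and $K_{ij}$, vanishing outside $Q_z$, such that in the sense of distributions on $\mathbb R^d$*

$$g=\sum_i\partial_iK_i,\qquad K_i=\sum_j\partial_jK_{ij},$$

*and $|K_i|\le Cz\|g\|_\infty$, $|K_{ij}|\le Cz^2\|g\|_\infty$.*

PROOF. On $Q_z$ let $g_i$ be the average of $g$ over the first $i$ coordinates, so that $g_0=g$ and $g_d=0$. Let $K_i$ be the primitive of $g_{i-1}-g_i$ in $w_i$ which vanishes at $w_i=-z$. It also vanishes at $w_i=z$, whence the first identity. Since $\int K_i=-\int w_ig=0$, the construction can be repeated for $K_i$. □

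**3. Estimates for one step.** In Sections 3, 4 and 5.1 we assume (C) and (H2-$s$). The step $h$ may be supposed small. We put

$$\delta=h^{1/\alpha},\qquad \bar q(y)=h(\delta+|y|)^{-d-\alpha}.$$

3.1. *Truncation.* We can write

$$f(x+f(x)y)=f(x)\big(I+G(x,y)\big).\tag{3.1}$$

If $d\ge2$ this defines $G$. If $d=1$ we take $G(x,y)=y\int_0^1f'(x+uf(x)y)\,du$. In both cases $G(x,0)=0$, the derivative $\partial_yG$ is bounded, and all derivatives of $G$ are bounded when $y$ stays in a bounded set. Put

$$B(x,y,y')=\chi\Big(\frac y{2a}\Big)\chi\Big(\frac{y'}{2a}\Big)G(x,y)y'.$$

We fix $a>0$ so small that

$$|\partial_yB|\le\tfrac1{10},\qquad|\partial_{y'}B|\le\tfrac1{10},\qquad |G(x,y)|\le\tfrac12\ \text{ for }|y|\le6a.\tag{3.2}$$

Next let $F^0(dy)=\chi(y/a_0)k(y)\,dy$ and $F^1=F-F^0$. After adding a constant to $b$, we may replace $Y$ by $Y^0+Y^1$. Here $Y^0$ is centered with Lévy measure $F^0$, and $Y^1$ is an independent compound Poisson process with Lévy measure $F^1$. By Lemma 2.2 we can fix $a_0$ so small that

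$$P(|Y_h^0|>a)\le Ch^8.\tag{3.3}$$

3.2. *The small jumps.* Bounds of the following kind are classical. We give a proof because $k$ has little regularity.

LEMMA 3.1. *The variable $Y^0_h$ has a density $q\le C\bar q$. We have $q\ge c\bar q$ on a fixed neighborhood of $0$, and*

$$|q(y+u)-q(y)|\le C(|u|/|y|)^s\,\bar q(y)\qquad\text{if }|y|\ge\delta,\ |u|\le|y|/2.\tag{3.4}$$

PROOF. We work with the process $Y^0_{ht}/\delta$, and in this proof $q$ denotes its density at time $1$. Its Lévy density $\tilde k$ satisfies the upper bounds in (a) and (b) uniformly in $h$, and the lower bound on $\{|y|\le c/\delta\}$.

For $R\ge1$ split $\tilde k$ into $k^<=\chi(\cdot/R)\tilde k$ and $k^>=\tilde k-k^<$. Accordingly, the process is the sum of a process $Y^<$, whose mean at time $1$ is uniformly bounded, and of an independent compound Poisson process with rate $\Lambda=\int k^>\le C$. If $q^<$ is the density of $Y^<_1$, then

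$$q=e^{-\Lambda}\sum_{m\ge0}\frac1{m!}\,q^<*(k^>)^{*m}=e^{-\Lambda}q^<+k^>*\mu,\tag{3.5}$$

where $\mu$ has mass at most $1$. Like $k^>$, the last term is bounded by $CR^{-d-\alpha}$ and has $s$-Hölder seminorm at most $CR^{-d-\alpha-s}$.

The characteristic function of $Y^<_{1/2}$ is bounded by $Ce^{-c|\xi|^\alpha}$. So its density $g$ is bounded together with its gradient, and the same holds for $q$. By Lemma 2.2 there is $K\ge1$ with $P(|Y^<_{1/2}|>KR)\le CR^{-d-3}$. With $\phi=\chi(\cdot/(KR))$ we have

$$q^<=g*g=\big((1+\phi)g\big)*\big((1-\phi)g\big)\qquad\text{on }\{|y|>4KR\}.$$

Hence $|q^<|+|\nabla q^<|\le CR^{-d-3}$ on this set. Taking $R=|y|/(10K)$ gives both upper bounds when $|y|\ge10K$. For smaller $y$ they follow from the boundedness of $q$ and $\nabla q$.

For the lower bound take $R=1$. Integrating over $\{u:2\le|u|\le6,\ |y-u|\ge2\}$ shows that $k^>*k^>(y)\ge c(1+|y|)^{-d-\alpha}$ for $|y|\le c/\delta$. The variables $Y_1^<$ are bounded in $L^2$, so the term $m=2$ of (3.5) has a lower bound of the same form. □

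Direct integration shows that, for $\delta\le z\le C$,

$$\int_{|y|>z/10}|y|\bar q(y)\,dy\le Chz^{1-\alpha},\qquad z^{1-s}\int_{|y|\le z}|y|^{1+s}\bar q(y)\,dy\le C\eta(h)z^{2-\alpha}.\tag{3.6}$$

This is where the three cases come from. Since $E|Y^0_h|^2\le Ch$ and $Y^0$ is a martingale, we also get

$$E|Y^0_t|^{1+s}\le C\eta(h)\qquad\text{for }t\le h.\tag{3.7}$$

3.3. *A step with one large jump.*

LEMMA 3.2. *Let $g$ be smooth and $1$-Lipschitz, and let $v$ be a smooth vector field with $|v(y)|\le t(1+|y|)$ and $|\nabla v|\le t$. Then*

$$\Big|\int\big(g(y+v(y))-g(y)-\nabla g(y)\cdot v(y)\big)F^1(dy)\Big|\le Ct^{1+s}.$$

PROOF. The integrand is at most $2t(1+|y|)$, so we may assume that $t$ is small. Then $\phi_u(y)=y+uv(y)$ is a diffeomorphism for $0\le u\le1$. If $F^1$ is replaced by a density $m$, the integral equals $\int_0^1du\int(\nabla g\circ\phi_u-\nabla g)\cdot vm\,dy$. By a change of variables, its modulus is at most

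$$\sup_u\int\big|vm-\det(\nabla\phi_u)\,(vm)\circ\phi_u\big|\,dy.$$

For $m=(1-\chi(\cdot/a_0))k$, conditions (a) and (b) bound this integrand by $Ct^{1+s}(1+|y|)^{1-d-\alpha}$, which is integrable.

By (c), replacing $F'$ with $m=F'*\rho_t$ costs $Ct^{1+s}$, and $\|\nabla m\|_1\le Ct^{s-1}$. For this $m$ the last display is at most $Ct^2(1+\|\nabla m\|_1)\le Ct^{1+s}$. □

LEMMA 3.3. *Let $h=1/n$. Conditionally on $Y^1$ having exactly one jump in $(0,h]$, we have $W(X_h,X^n_h)\le C\eta(h)$, uniformly in the starting point $x$.*

PROOF. Let $T$ and $Z$ be the time and the size of the jump, and put $Y'=Y^0_T$ and $Y''=Y^0_h-Y^0_T$. The Itô isometry and (3.1) give, with remainders estimated in $L^1$,

$$\begin{aligned}X_{T-}&=x+f(x)Y'+O(h),\\ f(X_{T-})&=f(x)\big(I+\partial_yG(x,0)[Y']\big)+O(h),\\ X_h-X_T&=f(X_T)Y''+O(h)=f(x)\big(I+G(x,Z)\big)Y''+O(h).\end{aligned}$$

For the last equality we used $|X_T-x-f(x)Z|\le C(1+|Z|)|X_{T-}-x|$. The variable $Z$ is integrable and independent of $(T,Y^0)$. Hence $X_h=x+f(x)(Z+v(Z))+O(h)$, where

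$$v(y)=Y'+\partial_yG(x,0)[Y']\,y+(I+G(x,y))Y''.$$

This random field is centered and independent of $Z$. It satisfies the assumptions of Lemma 3.2 with $t=C(|Y'|+|Y''|)$. So (3.7) gives $W(X_h,x+f(x)Z)\le C\eta(h)$. The same argument applies to $X^n_h$, with $v=Y^0_h$. □

3.4. *An interpolation between two schemes.* Here and in Section 4, $h=1/(2n)$. Let $\hat q$ be the probability density proportional to $\chi(y/a)q(y)$. It satisfies all the bounds of Lemma 3.1, and by (3.3) its mean is $O(h^4)$. Let $\zeta_j=(y_j,y_j')$ be i.i.d. with density $\hat q\otimes\hat q$. For $\theta\in[0,1]$ and $\zeta=(y,y')$ put

$$\Psi(x,\zeta)=y+y'+\theta B(x,y,y'),\qquad \tilde\Psi=\Psi+2hb(x),\qquad S(x,\zeta)=x+f(x)\tilde\Psi(x,\zeta).$$

We define a Markov chain $\mathsf X=\mathsf X^\theta$ by

$$\mathsf X_0=x_0,\qquad \mathsf X_j=S(\mathsf X_{j-1},\zeta_j),\qquad Z_j=\Psi(\mathsf X_{j-1},\zeta_j),\qquad 1\le j\le n.\tag{3.8}$$

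All estimates below are uniform in $\theta$ and $x_0$.

By (3.1), $\partial_xS\,f(x)=f(x)J^\circ$, where $J^\circ u=u+\partial_yG(x,0)[u]\tilde\Psi+\partial_x\tilde\Psi f(x)u$. For $|y|,|y'|\le2a$, (3.2) allows us to set

$$J=(I+G(x,\tilde\Psi))^{-1}J^\circ,\qquad A=(\partial_{y'}\Psi)^{-1}J^\circ.$$

These functions of $(x,\zeta)$ are bounded with all their derivatives, and

$$\partial_xS\,f(x)=f(S)J=\partial_{y'}S\,A.\tag{3.9}$$

Let $\phi$ be either $\partial_xS-I$ or an $x$-derivative, of any order $\ge0$, of $J-I$. Then $\phi(x,0)=O(h)$, so Taylor's formula in $\zeta$ gives

$$|E\phi(x,\zeta_1)|\le Ch,\qquad E|\phi(x,\zeta_1)|^p\le C_ph\quad(p\ge2).\tag{3.10}$$

LEMMA 3.4. *For the equation driven by $Y^0$ alone,*

$$W\big((X^n_{j/n})_j,\mathsf X^0\big)+W\big((X^{2n}_{j/n})_j,\mathsf X^1\big)\le Ch.$$

PROOF. Two Euler steps of length $h$, started at $x$ and using the increments $\zeta_1=(y,y')$, differ from $S(x,\zeta_1)$ with $\theta=1$ by

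$$h\big((fb)(x')-(fb)(x)\big)+\big(f(x')-f(x+f(x)y)\big)y',\qquad x'=x+f(x)(y+hb(x)).$$

This has mean $O(h^2)$ and second moment $O(h^3)$. One Euler step of length $2h$ is exactly $S$ with $\theta=0$. By (3.3), $\zeta_1$ can be coupled with the true increments so that they differ with probability $O(h^8)$. This adds an error which is $O(h^2)$ in $L^2$. Now use (3.10) and Lemma 2.1, with $p=2$ and $T_j=h$. □

3.5. *The derivative of the one-step law.* Let $p(x,\cdot)$ be the density of $\Psi(x,\zeta_1)$. Let $\lambda(x,\cdot)$ be the density of the vector measure $E(B(x,\zeta_1);\Psi(x,\zeta_1)\in dw)$. We fix $\gamma$ with $0<\gamma<\min(\alpha-1,2-\alpha)$.

LEMMA 3.5. *There is $z_0>0$ such that $Q_{z_0}\subset\{|w|\le a\}$ and $\min(p(x,\cdot),\hat q)\ge c\bar q$ on $Q_{z_0}$. The function $\lambda(x,\cdot)$ vanishes outside a fixed ball, and*

$$|\lambda(x,w)|\le C\eta(h)(\delta+|w|)^\gamma\bar q(w),\qquad\Big|\int\lambda\,dw\Big|+\Big|\int\lambda w^{\mathsf T}dw\Big|\le Ch^2.\tag{3.11}$$

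PROOF. We omit $x$. By (3.2), $\Psi$ is a diffeomorphism in each of $y$ and $y'$, and $|B|\le\min(|y|,|y'|)/10$. Let $y'=y'(y,w)$ solve $\Psi(y,y')=w$. Then $|y'-w|\le1.1|y|$, and

$$\lambda(w)=\int\frac{B(y,y')\hat q(y')}{\det(I+\theta\partial_{y'}B(y,y'))}\,\hat q(y)\,dy.\tag{3.12}$$

The same formula without the factor $B$ gives $p(w)$. Restricting it to $|y|\le\delta$ proves the lower bound.

Put $z=\delta+|w|$, which is bounded on the support of $\lambda$. We prove the first bound in (3.11) with $2-\alpha$ in place of $\gamma$, which is stronger. If $|w|\le\delta$, the inequality $|B|\le C|y||y'|$ gives

$$|\lambda(w)|\le C\sup_{y'}|y'|\bar q(y')\int|y|\bar q(y)\,dy\le C\delta^{2-d}\le Chz^{2-\alpha}\bar q(w).$$

Suppose now $|w|>\delta$. In the same way, by (3.6), the region where both $|y|$ and $|y'|$ exceed $z/10$ contributes at most $Cz\bar q(w)\,hz^{1-\alpha}$. The two remaining regions, $|y|\le z/10$ and $|y'|\le z/10$, are disjoint on $\{\Psi=w\}$.

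Consider the first one. Since $B$ vanishes when $y=0$ and when $y'=0$, we have

$$B(y,y')=\partial_yB(0,w)y+O(|y|^2),\qquad|\partial_yB(0,w)|\le Cz,$$

and the determinant in (3.12) is $1+O(|y|)$. By (3.4), the fraction in (3.12) therefore equals

$$\hat q(w)\,\partial_yB(0,w)y+O\big(z^{1-s}|y|^{1+s}\bar q(w)\big).$$

The mean of $\hat q$ is $O(h^4)$, so $|\int_{|y|\le z/10}y\hat q(y)\,dy|\le Chz^{1-\alpha}$. By (3.6), the first region contributes at most $C\eta(h)z^{2-\alpha}\bar q(w)$. For the second region, take $y'$ as the integration variable and exchange the roles of $y$ and $y'$.

Finally, $B=G(y)y'$ on the support of $\zeta_1$. Here $y$ and $y'$ are independent, $EG(y)=O(h)$, $Ey'=O(h^4)$, and the second moments of $y$ and $y'$ are $O(h)$. Hence $EB$, $EBy^{\mathsf T}$, $EBy'^{\mathsf T}$ and $EBB^{\mathsf T}$ are all $O(h^2)$. □

LEMMA 3.6. *Let $z_i=2^{-i}z_0$, and let $m$ be such that $\delta\le z_m<2\delta$. Then $\lambda=\lambda_*+\sum_{i=0}^m\lambda_i$, where each $\lambda_i(x,\cdot)$ is orthogonal to the affine functions and*

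$$\int|\lambda_*(x,w)|\,dw\le Ch\eta(h),\qquad|\lambda_i(x,w)|\le C\eta(h)z_i^\gamma\;hz_i^{-d-\alpha}1_{Q_{z_i}}(w).$$

PROOF. Let $P_i$ be the orthogonal projection of $\lambda$ on the affine functions in $L^2(Q_{z_i})$, extended by $0$. Write the moment of order $r\in\{0,1\}$ of $\lambda$ over $Q_{z_i}$ as the total moment minus the moment over the complement. Since $\gamma<\alpha-1$, (3.11) bounds it by $C\eta(h)hz_i^{r+\gamma-\alpha}$. Hence $|P_i|\le C\eta(h)hz_i^{\gamma-d-\alpha}$.

Put $\Lambda_i=\lambda1_{Q_{z_i}^c}+P_i$ for $i\le m$, and $\Lambda_{m+1}=\lambda$. Then $\lambda_*=\Lambda_0$ and $\lambda_i=\Lambda_{i+1}-\Lambda_i$ have the stated properties. □

**4. The key lemma.** Fix a smooth function $\Phi$ on $(\mathbb R^d)^{n+1}$ with $\sum_j|\partial_j\Phi|\le1$, where $\partial_j$ is the gradient in the $j$th position. In this section $k$ is a time index. Let $\mathsf X^{k,w}$ be the path obtained from (3.8) by replacing $Z_k$ with $w$ and keeping the $\zeta_j$, $j\ne k$. For a bounded measurable vector function $\mu(x,w)$ with bounded support in $w$, put

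$$\mathcal I(\mu)=\sum_{k=1}^nE\int\mu(\mathsf X_{k-1},w)\cdot\nabla_wE\big(\Phi(\mathsf X^{k,w})\,\big|\,\mathcal F_{k-1}\big)\,dw.\tag{4.1}$$

Here $\mathcal F_j$ is generated by the noise variables of index at most $j$.

LEMMA 4.1. *Let $\delta\le z\le z_0$. Suppose that $|\mu(x,w)|\le hz^{-d-\alpha}1_{Q_z}(w)$, and that each $\mu(x,\cdot)$ is orthogonal to the affine functions. Then $|\mathcal I(\mu)|\le C_\kappa z^{-\kappa}$ for every $\kappa>0$.*

Estimating the terms of (4.1) one by one would only give $Cz^{-\alpha}$. The proof takes five steps.

4.1. *Step 1: marks and windows.* By Lemma 3.5 we have $\hat q\ge\pi\rho_z$, where $\pi=c_1hz^{-\alpha}\le1/2$ and $c_1>0$ is fixed. So we may take

$$y'_j=\varepsilon_jv_j+(1-\varepsilon_j)v'_j,$$

where $\varepsilon_j$ is Bernoulli with parameter $\pi$, $v_j$ has density $\rho_z$, and all the variables $y_j,\varepsilon_j,v_j,v_j'$ are independent. We include them in $\mathcal F_j$. Let $L\ge1$ be the smallest integer with $2^L\ge z^{-\alpha}$. Define the windows

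$$T_\ell(k)=\{j:k\le j\le n,\ \varepsilon_{k+1}+\dots+\varepsilon_j<2^\ell\}\quad(0\le\ell<L),\qquad T_L(k)=\{k,\dots,n\}.$$

In Steps 2–4 we show that the modulus of the $k$th integral in (4.1) is at most

$$hz^{-d-\alpha}\int_{Q_z}\sum_{\ell=0}^L2^{-\ell}E\Big(\Theta^w_{k,\ell}\sum_{j\in T_\ell(k)}|\partial_j\Phi(\mathsf X^{k,w})|\ \Big|\ \mathcal F_{k-1}\Big)dw.\tag{4.2}$$

Here $\Theta^w_{k,\ell}\ge0$ is a measurable function of $\mathsf X_{k-1}$, $w$ and the noise variables of index $>k$, and

$$E\big((\Theta^w_{k,\ell})^p\,|\,\mathcal F_{k-1}\big)\le C_p\qquad\text{for all }p<\infty.\tag{4.3}$$

In those steps we fix $k$ and condition on $\mathcal F_{k-1}$. We write $x=\mathsf X_{k-1}$, $\mathsf X_j=\mathsf X_j^{k,w}$ and $\Phi=\Phi(\mathsf X^{k,w})$, with $w\in Q_z$.

4.2. *Step 2: integration by parts on one window.* We regard all quantities as functions of $(w,v_{k+1},\dots,v_n)$, the other noise variables being parameters. The functions which occur are smooth. They and their derivatives grow at most polynomially in the quantities $(1-|v_j|/z)^{-1}$, so integrations by parts produce no boundary terms.

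Call a vector field *vertical* if it has the form $V=\sum_{j>k}V_j\cdot\nabla_{v_j}$. For such a field put

$$V^*=-\sum_{j>k}\big(\operatorname{div}_{v_j}V_j+V_j\cdot\nabla\log\rho_z(v_j)\big).$$

Then $E(VU)=E(V^*U)$ for every function $U$.

Let $M_k=(I+G(x,w+2hb(x)))^{-1}$ and $M_j=J(\mathsf X_{j-1},\zeta_j)M_{j-1}$ for $j>k$. Denote by $M^i_j$ the $i$th column of $M_j$. For $j>k$ set

$$t_{\ell,j}=2^{-\ell}\varepsilon_j1_{\{\varepsilon_{k+1}+\dots+\varepsilon_j\le2^\ell\}}\quad(\ell<L),\qquad t_{L,j}=0,$$

so that $\sum_jt_{\ell,j}\le1$. For each coordinate direction $i$ define

$$D^i_\ell=\sum_{j>k}t_{\ell,j}\big(A(\mathsf X_{j-1},\zeta_j)M^i_{j-1}\big)\cdot\nabla_{v_j},\qquad R^i_\ell=\partial_{w_i}-D^i_\ell,\qquad H^i_\ell=(D^i_\ell)^*.$$

By (3.1), $\partial_w\mathsf X_k=f(\mathsf X_k)M_k$. Induction on $j$, using (3.9), then gives

$$R^i_\ell\mathsf X_j=\Big(1-\sum_{k<m\le j}t_{\ell,m}\Big)f(\mathsf X_j)M^i_j,\qquad j\ge k.\tag{4.4}$$

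In particular, *$R^i_\ell\mathsf X_j$ vanishes identically in $(w,v)$ when $j\notin T_\ell(k)$.*

Put $\mathcal D^i_\ell U=R^i_\ell U+H^i_\ell U$. Writing $\partial_{w_i}=R^i_\ell+D^i_\ell$ and integrating the second term by parts, we obtain

$$\partial_{w_i}E(UU')=E\big((\mathcal D^i_\ell U)\,U'\big)+E\big(U\,R^i_\ell U'\big).\tag{4.5}$$

4.3. *Step 3: moment bounds.* Put $\sigma_\ell=2^{\ell/2}z$. Since $\alpha<2$, we have $\sigma_\ell\le C$ for $\ell\le L$. Let $R,R_{(1)},\dots,R_{(r)}$ be any of the fields $R^i_\ell$, with arbitrary directions and levels. We claim that, for all $p<\infty$,

$$\big\|\max_j|R_{(1)}\cdots R_{(r)}\mathsf X_j|\big\|_p\le C_{p,r}\qquad(r\ge1),\tag{4.6}$$

$$\|H^i_\ell\|_p\le C_p\sigma_\ell^{-1},\qquad\|RH^i_\ell\|_p\le C_p\sigma_\ell^{-2}.\tag{4.7}$$

By (4.4), the derivative in (4.6) is a polynomial, with bounded coefficients, in the $R$-derivatives of $M_j$ of order $<r$. So it suffices to bound $\max_j|P_j|$ in every $L^p$, where $P_j=R_{(1)}\cdots R_{(r)}M_j$ and $r\ge0$. We argue by induction on $r$. For a smooth function $\phi$,

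$$R^i_\ell\big[\phi(\mathsf X_{j-1},\zeta_j)\big]=\partial_x\phi\,R^i_\ell\mathsf X_{j-1}-t_{\ell,j}\,\partial_{y'}\phi\,AM^i_{j-1}.\tag{4.8}$$

Differentiating the recursion for $M_j$ therefore gives

$$P_j=J(\mathsf X_{j-1},\zeta_j)P_{j-1}+\sum_{m=1}^r\partial_x^mJ(\mathsf X_{j-1},\zeta_j)\,[\Pi_{j-1,m}]+\Delta'_j.$$

The tensors $\Pi_{j-1,m}$ are $\mathcal F_{j-1}$-measurable, and they are bounded by a polynomial in the norms of the derivatives of $M_{j-1}$ of order $<r$. The remainder $\Delta_j'$ collects the terms which contain a factor $t_{\ell,j}$. Each of these is at most that factor times such a polynomial. By the induction hypothesis, $\max_j|\Pi_{j,m}|$ and $\sum_j|\Delta_j'|$ are bounded in every $L^p$; both are absent when $r=0$. Since $P_k$ is bounded, (3.10) and Lemma 2.1 complete the proof of (4.6).

Next, $H^i_\ell=\sum_jt_{\ell,j}\,\beta(\mathsf X_{j-1},y_j,v_j)M^i_{j-1}$, where $\beta$ is the row vector

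$$\beta(x,y,v)=-\operatorname{div}_vA(x,y,v)-\nabla\log\rho_z(v)^{\mathsf T}A(x,y,v).$$

Both $\beta$ and $\partial_x\beta$ have mean zero for $\rho_z(v)\,dv$. Put $s_j=(1-|v_j|/z)^{-3}$; these variables have all moments. At $v=v_j$ we have

$$|\beta|+|\partial_x\beta|\le Cs_j/z,\qquad|\partial_v\beta|\le Cs_j/z^2.$$

If $R=R^{i'}_{\ell'}$, then (4.8) gives

$$RH^i_\ell=\sum_jt_{\ell,j}\big(\partial_x\beta[R\mathsf X_{j-1}]M^i_{j-1}+\beta\,RM^i_{j-1}\big)-\sum_jt_{\ell,j}t_{\ell',j}\,\partial_v\beta[AM^{i'}_{j-1}]M^i_{j-1}.$$

The first sum here, and the sum giving $H^i_\ell$, are sums of martingale differences. Conditioning on the marks and applying Minkowski's inequality, we get

$$\Big\|\sum_jt_{\ell,j}^2s_j^2\Big\|_p+\Big\|\sum_jt_{\ell,j}t_{\ell',j}s_j\Big\|_p\le C_p2^{-\ell}.$$

By the Burkholder and Hölder inequalities and the bounds already proved, the two martingale sums are $O(\sigma_\ell^{-1})$ in $L^p$, and the last sum is $O(\sigma_\ell^{-2})$. This proves (4.7).

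4.4. *Step 4: comparison of consecutive windows.* Apply Lemma 2.3 to each component of $\mu(x,\cdot)$. With summation over repeated indices, this gives $\mu_i=\partial_{i'}K_{ii'}$ and $K_{ii'}=\partial_{i''}K_{ii'i''}$. Put

$$\mathcal H_\ell=\mathcal D^{i''}_\ell\mathcal D^{i'}_\ell\mathcal D^i_\ell1,$$

the three indices being understood. We use (4.5) three times at level $0$, integrating by parts in $w$ in between:

$$\begin{aligned}\int\mu_i\,\partial_{w_i}E\Phi\,dw={}&\int\mu_i\,E(R^i_0\Phi)\,dw-\int K_{ii'}E(H^i_0\,R^{i'}_0\Phi)\,dw\\&+\int K_{ii'i''}E\big((\mathcal D^{i'}_0H^i_0)\,R^{i''}_0\Phi\big)\,dw+\int K_{ii'i''}E(\mathcal H_0\Phi)\,dw.\end{aligned}\tag{4.9}$$

We have $R\Phi=\sum_j\partial_j\Phi\cdot R\mathsf X_j$ and $\sigma_0=z$. So by Lemma 2.3, (4.4), (4.6) and (4.7), the first three terms are bounded by the term $\ell=0$ of (4.2), with a weight satisfying (4.3).

Since $\mathcal H_L=0$, we have $\mathcal H_0=\sum_{\ell=1}^L(\mathcal H_{\ell-1}-\mathcal H_\ell)$. We now write each difference in the form $V^*$, for a field $V$ which does not move the path outside $T_\ell(k)$.

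Let $R,H,\mathcal D$ have a common level and direction, and let $\partial$ be the corresponding $w$-derivative. If $V$ is vertical, so is $\mathcal LV=[R,V]+HV$. We have

$$\mathcal D(V^*)=(\mathcal LV)^*,\qquad\mathcal L(UV)=(\mathcal DU)V+U[R,V].\tag{4.10}$$

The second identity is immediate. The first follows from (4.5), because for every smooth $U$

$$E\big(\mathcal D(V^*)\,U\big)=\partial E(VU)-E(VRU)=E(RVU+H\,VU-VRU).$$

The field $\Delta^i=D^i_{\ell-1}-D^i_\ell=R^i_\ell-R^i_{\ell-1}$ is vertical, and $(\mathcal D^i_{\ell-1}-\mathcal D^i_\ell)U=(U\Delta^i)^*$. Change the three operators in $\mathcal H_{\ell-1}$ one at a time, and use (4.10). This gives $\mathcal H_{\ell-1}-\mathcal H_\ell=V_\ell^*$, where

$$V_\ell=(\mathcal D^{i'}_{\ell-1}H^i_{\ell-1})\,\Delta^{i''}+\mathcal L^{i''}_\ell\big(H^i_{\ell-1}\Delta^{i'}\big)+\mathcal L^{i''}_\ell\mathcal L^{i'}_\ell\Delta^i.$$

By (4.10), $V_\ell$ is a sum of a bounded number of terms $\pm UV$. In each of them $U$ has one of the forms $1$, $H$, $\mathcal DH$, and $V$ is an iterated bracket of one, two or three fields $R$. All the levels involved are $\ell-1$ or $\ell$. By (4.4), such a bracket annihilates $\mathsf X_j$ for $j\notin T_\ell(k)$. Together with (4.6) and (4.7), this shows that

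$$E\big((\mathcal H_{\ell-1}-\mathcal H_\ell)\Phi\big)=E\sum_{j\in T_\ell(k)}\partial_j\Phi\cdot V_\ell\mathsf X_j,\qquad\big\|\max_j|V_\ell\mathsf X_j|\big\|_p\le C_p2^{-\ell}z^{-2}.$$

Since $|K_{ii'i''}|\le Cz^2\,hz^{-d-\alpha}$, the last term of (4.9) is bounded by the terms $\ell\ge1$ of (4.2). This proves (4.2) and (4.3).

4.5. *Step 5: summation over the steps.* We return to the chain (3.8). Put

$$\xi_k=\frac{c_2hz^{-d-\alpha}1_{Q_z}(Z_k)}{p(\mathsf X_{k-1},Z_k)},\qquad\Theta_{k,\ell}=\Theta^{Z_k}_{k,\ell}1_{Q_z}(Z_k).$$

By Lemma 3.5 we can fix $c_2>0$ so that $\xi_k\le1$. We have $E(\xi_k|\mathcal F_{k-1})\le C\pi$ and $E(\Theta_{k,\ell}^p|\mathcal F_k)\le C_p$.

Since $\mathsf X^{k,Z_k}=\mathsf X$, the $w$-integral in (4.2) is an expectation over $Z_k$. For all $k$, the derivatives of $\Phi$ are then evaluated at the same path $\mathsf X$. Using $\sum_j|\partial_j\Phi|\le1$, we obtain

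$$|\mathcal I(\mu)|\le C\sum_{\ell=0}^L2^{-\ell}E\max_j\sum_{k:\,j\in T_\ell(k)}\xi_k\Theta_{k,\ell}.$$

Choose $p$ with $(p-1)\kappa/2\ge\alpha$, and use $\Theta\le z^{-\kappa/2}+z^{(p-1)\kappa/2}\Theta^p$. Since $\sum_kE(\xi_k\Theta_{k,\ell}^p)\le C_pz^{-\alpha}$, we get

$$|\mathcal I(\mu)|\le C_\kappa+Cz^{-\kappa/2}\sum_{\ell=0}^L2^{-\ell}E\max_j\sum_{k:\,j\in T_\ell(k)}\xi_k.\tag{4.11}$$

For $\ell=L$ the last expectation is at most $Cn\pi\le C2^L$.

To treat $\ell<L$, note that $e^{t\xi_k-\varepsilon_k}\le1+2t\xi_k-\varepsilon_k/2$ for $0<t\le1$. So we can fix $t>0$ such that $E(e^{t\xi_k-\varepsilon_k}|\mathcal F_{k-1})\le1$. By the maximal inequality for supermartingales, the variable

$$N_i=\max_{j\ge i}\sum_{i<k\le j}(t\xi_k-\varepsilon_k)$$

satisfies $P(N_i>u|\mathcal F_i)\le e^{-u}$. Let $N^*$ be the maximum of $N_i$ over the indices $i$ such that $i=1$ or $\varepsilon_i=1$. Then $P(N^*>u)\le(1+n\pi)e^{-u}$, so $EN^*\le CL$.

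The set $\{k:j\in T_\ell(k)\}$ is an interval $\{i,\dots,j\}$, where $i=1$ or $\varepsilon_i=1$, and where $\varepsilon_{i+1}+\dots+\varepsilon_j<2^\ell$. The sum of the $\xi_k$ over it is thus at most $1+(2^\ell+N^*)/t$. Hence the sum over $\ell$ in (4.11) is at most $CL\le C_\kappa z^{-\kappa/2}$, and Lemma 4.1 is proved. □

**5. Proofs of the main results.**

5.1. *Proof of Theorem* 1.1.

1\. Consider first the equation driven by $Y^0$. By mollification, it is enough to use functions $\Phi$ as in Section 4. The chain rule and the independence of the $\zeta_j$ give

$$\frac d{d\theta}E\Phi(\mathsf X^\theta)=\sum_{k=1}^nE\Big(B(\mathsf X_{k-1},\zeta_k)\cdot\nabla_w\Phi(\mathsf X^{k,w})\big|_{w=Z_k}\Big)=\mathcal I(\lambda).$$

By (3.10) and Lemma 2.1, the gradients in (4.1) are uniformly bounded. So Lemma 3.6 gives $|\mathcal I(\lambda_*)|\le C\eta(h)$. Lemma 4.1 with $\kappa=\gamma/2$ gives

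$$\sum_i|\mathcal I(\lambda_i)|\le C\eta(h)\sum_iz_i^{\gamma/2}\le C\eta(h).$$

Integrating in $\theta$ and using Lemma 3.4, we obtain

$$W\big((X^n_{j/n})_j,(X^{2n}_{j/n})_j\big)\le C\eta(1/n).$$

Apply this to $n,2n,4n,\dots$, and restrict all paths to the grid of mesh $1/n$. The Euler scheme converges in $L^2$, and $\sum_{m\ge0}\eta(2^{-m}/n)\le C\eta(1/n)$. So the theorem holds for $Y^0$, uniformly in the starting point.

2\. In the general case let $h=1/n$. Condition on the numbers $N_1,\dots,N_n$ of jumps of $Y^1$ in the $n$ steps, and put $N=\sum_jN_j$. The solution and the scheme, taken on the grid, are then Markov chains. Divide the steps into at most $2N+1$ segments, each being either a run of steps with $N_j=0$ or a single step with $N_j\ge1$.

Start both chains from the same point at the beginning of a segment. The distance $W$ between them on this segment is at most $C\eta(h)$ for a run, by part 1, and for a step with $N_j=1$, by Lemma 3.3. It is at most $CN_j$ for a step with $N_j\ge2$, since $f$ is bounded and $F^1$ has a first moment.

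Next consider two Euler paths with the same noise, started from $x$ and $x'$ at the end of a segment. The expectation of their maximal distance is at most $C^{1+N}|x-x'|$. Indeed, each run contributes a factor $C$ by Lemma 2.1, and each other step contributes a factor $C(1+N_j)$.

Now replace the scheme by the solution on one segment after another, from left to right. At each replacement, the conditional expectation of $\Phi$ given the path up to the end of the current segment is $C^{1+N}$-Lipschitz. Therefore

$$W_n\le E\Big(C^{1+N}\big((2N+1)\eta(h)+N1_{\{\max_jN_j\ge2\}}\big)\Big)\le C\eta(h)+Cnh^2\le C\eta(h),$$

because the $N_j$ are independent Poisson variables with mean $O(h)$. □

5.2. *Proof of Theorem* 1.2.

1\. Let $h=1/n$, and let $\mathcal A$ be the generator of $X$. Let $\mathcal A_x$ be the generator with coefficients frozen at $x$, so that $\mathcal Ag(x)=\mathcal A_xg(x)$. Write $\mathcal A=\mathcal A^0+\mathcal A^1$, where

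$$\mathcal A^1g(x)=\int_{|y|>1}\big(g(x+\varphi(x)y)-g(x)\big)F(dy).$$

Let $g$ be smooth with support in a fixed ball. The set of $y$ for which $x+\varphi(x)y$ lies in this ball has bounded volume, and $|y|^2k(y)$ is bounded for $|y|>1$. Hence

$$\|\mathcal A^1g\|_{C^m}\le C\|g\|_{C^m},\qquad m=0,1,2.\tag{5.1}$$

In particular $\mathcal Ag\in C_b^2$, and $\Gamma(x)=\mathcal A^2g(x)-\mathcal A_x^2g(x)$ is bounded and continuous (here the exponent denotes the square of the operator).

For $t\le1$, the functional

$$\Phi=g(x_{[nt]})-g(x_0)-h\sum_{j<[nt]}\mathcal Ag(x_j)$$

is Lipschitz, uniformly in $n$. Apply Dynkin's formula twice on each step, with $\mathcal A$ for the solution and with $\mathcal A_x$ for the scheme. Since the scheme converges in law, we get

$$n\big(E\Phi(X)-E\Phi(X^n)\big)\to\frac12\int_0^tE\Gamma(X_u)\,du.$$

As $t$ may be small, it suffices to find $g$, possibly complex valued, with $\Gamma(x_0)\ne0$.

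2\. Let $g$ be the product of $e_\xi(x)=e^{i\xi\cdot(x-x_0)}$ and of a fixed cutoff function, equal to $1$ on the ball of radius $2\|\varphi\|_\infty+1$ about $x_0$. We let $|\xi|\to\infty$. If $\|u\|_{C^m}\le C|\xi|^m$ for $m=0,1,2$, then $|\mathcal A^0_xu|\le C|\xi|^\alpha$. By (5.1), all the terms of $\Gamma(x_0)$ which involve $\mathcal A^1$ are thus $O(|\xi|^\alpha)$.

We have $\mathcal A^0e_\xi=\sigma e_\xi$, where

$$\sigma(x)=i\tilde b(x)\cdot\xi-\psi(\varphi(x)\xi),\qquad\psi(\xi)=\int_{|y|\le1}(1-e^{i\xi\cdot y}+i\xi\cdot y)F(dy),$$

and $\tilde b$ is bounded with all its derivatives. The remaining part of $\Gamma(x_0)$ is $\mathcal A^0\big((\sigma-\sigma(x_0))e_\xi\big)(x_0)$. From $|\nabla\psi(\xi)-\nabla\psi(\xi')|\le C\min(|\xi-\xi'|,|\xi-\xi'|^{\alpha-1})$ we get

$$|\sigma(x_0+u)-\sigma(x_0)-\nabla\sigma(x_0)\cdot u|\le C|\xi|^\alpha|u|^2+C\min\big((|\xi||u|)^2,(|\xi||u|)^\alpha\big).$$

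With $u=\varphi(x_0)y$, the integral of the right-hand side against $F$ over $\{|y|\le1\}$ is $O(|\xi|^\alpha\log|\xi|)$. Below, $\varphi$ and $\nabla\varphi$ are evaluated at $x_0$. We have

$$\nabla\sigma(x_0)=-\big(\xi\cdot\nabla\psi(\varphi\xi)\big)\nabla\varphi+O(|\xi|),\qquad\int_{|y|\le1}y(e^{i\xi\cdot y}-1)F(dy)=i\nabla\psi(\xi).$$

Therefore

$$\Gamma(x_0)=-i\varphi\,\big(\xi\cdot\nabla\psi(\varphi\xi)\big)\big(\nabla\varphi\cdot\nabla\psi(\varphi\xi)\big)+O(|\xi|^\alpha\log|\xi|).$$

Take $\xi$ parallel to $\nabla\varphi$. Since $|\psi(\xi)|\ge c|\xi|^\alpha$ at infinity, the derivative of $\psi$ in this direction has modulus at least $c|\xi|^{\alpha-1}$ at $\varphi\xi$, along some sequence $|\xi|\to\infty$. Along this sequence the first term has modulus at least $c|\xi|^{2\alpha-1}$. It dominates the remainder, because $\alpha>1$. □

5.3. *Proof of Theorem* 1.3. Let $h=1/n$ and $\delta=h^{1/\alpha}$. Define $\psi$ by $Ee^{i\xi\cdot Y_t}=e^{-t\psi(\xi)}$. By (H1) there is $C_1\ge1$ with $C_1^{-1}|\xi|^\alpha\le\operatorname{Re}\psi(\xi)\le C_1|\xi|^\alpha$ for $|\xi|\ge1$. Put $K=(2C_1^2)^{1/\alpha}$. We take a smooth $\varphi\ge1$ which equals $1$ on $\{|x|\le r/4\}$ and $K$ on $\{|x|\ge r/3\}$.

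1\. Write $Y=Y'+Y''$, where $Y''$ is the sum of the jumps of size larger than $r'$. Let $F''$ be its Lévy measure and $\Lambda$ the mass of $F''$. By Lemma 2.2 we can fix $r'<r$ such that

$$P\Big(\sup_{t\le h}|Y'_t|>\frac r{100K}\Big)\le Ch^2.$$

Splitting the jumps at size $\delta$ shows that $E|Y'_t|\le C\delta$ for $t\le h$. By Doob's inequality, a solution driven by $Y$ or by $Y'$ moves by more than $r/100$ within time $h$ with probability $O(h)$, whatever its starting point. The same holds for $Y$ itself.

Let $T$ be uniform on $[0,h]$ and independent of $Y'$. Let $\mu_0$ be the law of $Y'_h$, let $\mu_1$ be the law of $Y'_T+K(Y'_h-Y'_T)$, and put $m=\mu_1-\mu_0$. Let $g$ be $1$-Lipschitz, bounded by $\delta$, and zero on $\{|y|\le r\}$. We claim that, uniformly for $|x|\le r/8$,

$$\begin{aligned}E_x\,g(X_h-x)&=he^{-h\Lambda}\langle F''*\mu_1,g\rangle+O(h^2\delta),\\ E\,g(Y_h)&=he^{-h\Lambda}\langle F''*\mu_0,g\rangle+O(h^2\delta).\end{aligned}\tag{5.2}$$

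The cases where $Y''$ has no jump, or at least two jumps, contribute $O(h^2\delta)$. This gives the second formula. For the first one, suppose that there is a single jump, of size $Z$ at time $T$. Outside an event of conditional probability $O(h)$, we have $|Y'|\le r/(100K)$ on $[0,h]$, $X_T=x+Y'_T+Z$, and $X$ stays within $r/100$ of $X_T$ on $[T,h]$. If $|Z|>r/2$, then $\varphi(X)=K$ on $[T,h]$, so that

$$X_h-x=Z+Y'_T+K(Y'_h-Y'_T).$$

If $|Z|\le r/2$, then $g$ vanishes at both members of this equality. This proves (5.2).

2\. Let $\tau:\mathbb R_+\to[0,1]$ be Lipschitz, equal to $1$ on $[0,r/16]$ and to $0$ on $[r/8,\infty)$. Put

$$\Phi=\sum_{j<n}\tau_j\,g(x_{j+1}-x_j),\qquad\tau_j=\tau\Big(\max_{i\le j}|x_i|\Big).$$

For any path, at most one term of this sum is nonzero. So $\Phi$ is Lipschitz, uniformly in $n$.

The weights $\tau_j$ are the same for $X^n$ and for $Y$, and $h\sum_jE\tau_j(Y)\ge c$. The solution $X$ coincides with $Y$ up to and including the exit time from $\{|x|\le r/4\}$. With probability $1-O(h)$, both then stay outside $\{|x|\le r/8\}$ for a time $h$. On this event $X$ also has the same weights as $Y$. The expressions in (5.2) are $O(h\delta)$, so summing over $j$ yields

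$$|\langle F''*m,g\rangle|\le C(W_n+h\delta).\tag{5.3}$$

Let $\omega$ be a real even Schwartz function, and let $\chi_1\in C^\infty_c(\{|y|>r\})$. Apply (5.3) to a fixed multiple of $\delta\chi_1\cdot(g_0*\omega_\delta)$, where $|g_0|\le1$. Since $\int|y|\,|m|(dy)\le C\delta$, moving the factor $\chi_1$ from the test function to $F''$ costs $O(\delta^2)$. Taking the supremum over $g_0$, we find that $\nu=\chi_1F$ satisfies

$$\|\nu*m*\omega_\delta\|_1\le C(W_n/\delta+\delta).\tag{5.4}$$

3\. We now remove $m$ from (5.4). If $\psi'$ is the exponent of $Y'$, then

$$\hat m(\xi/\delta)=e^{-h\psi'(\xi/\delta)}\Big(\int_0^1e^{-uh(\psi'(K\xi/\delta)-\psi'(\xi/\delta))}\,du-1\Big).$$

The real part of $\psi-\psi'$ is bounded. By the choice of $K$, for large $n$ we therefore have $|\hat m(\xi/\delta)|\ge c$ on the annulus $\mathcal K=\{1/4\le|\xi|\le8\}$.

Take $\omega$ with $\hat\omega=1$ on $\mathcal K$. The images of $m$ under $y\mapsto y/\delta$ are tight and bounded in variation. So their convolutions with $\omega$ form a relatively compact subset of $L^1$.

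Consider the Banach algebra of restrictions to $\mathcal K$ of Fourier transforms of integrable functions. By Wiener's lemma, an element without zeros on $\mathcal K$ is invertible. Inversion is continuous, so by compactness the functions $1/\hat m(\cdot/\delta)$ are bounded in this algebra for large $n$. Let $\vartheta$ be a Schwartz function whose Fourier transform is supported in $\mathcal K$ and equals $1$ on $\{1/2\le|\xi|\le4\}$. Then $\vartheta_\delta$ is the convolution of $m*\omega_\delta$ with a function bounded in $L^1$, and (5.4) gives

$$\|\nu*\vartheta_\delta\|_1\le C(W_n/\delta+\delta).\tag{5.5}$$

4\. Under the assumption of (a), the right-hand side of (5.5) is $O(\delta^s)$. For each large $j$ choose $n$ with $1\le2^j\delta\le2$. It follows that the $j$th Littlewood–Paley block of $\nu$ has $L^1$ norm $O(2^{-js})$. Since $0<s<1$,

$$\|\nu(\cdot+u)-\nu\|_{TV}\le C\sum_{j\ge0}2^{-js}\min(1,2^j|u|)\le C|u|^s.$$

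For (b), let the hyperplane be $\{y\cdot u=t\}$ with $|u|=1$, and choose $\chi_1\ge0$ such that $\nu$ charges it. Let $\phi$ be a Schwartz function on $\mathbb R$ with $\phi(0)=1$ and with Fourier transform supported in $[1,2]$. Then

$$\Big|\int\phi\Big(\frac{y\cdot u-t}\delta\Big)\nu(dy)\Big|\le\|\phi\|_\infty\|\nu*\vartheta_\delta\|_1.$$

The left-hand side converges to the $\nu$-mass of the hyperplane. By (5.5), $\liminf W_n/\delta>0$. □

5.4. *Proof of Corollary* 1.4. Sufficiency of (c) is Theorem 1.1. For necessity, apply Theorem 1.3(a) with $r$ small and with $\chi_1=1$ on the support of $F'$. The function $\chi_1k$ is Lipschitz with compact support, so $F'=\chi_1F-\chi_1k\,dy$ satisfies (c). The last assertion follows from this equivalence together with Theorems 1.1 and 1.2. □
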